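\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\title{Radiative correction to the decay of photon\\ in a weak magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The decay of a photon into an electron positron pair in a constant magnetic field is calculated beyond the one-loop approximation. All Feynman diagrams with one electron loop and any number of photon lines are summed in the weak-field limit, for every energy above threshold and for both polarizations. The tunnelling exponent is unchanged. The prefactor is multiplied by an explicit function of the energy, which is always greater than one. Its first-order term is the complete two-loop correction in this limit, including the vertex diagram and real emission. At high energy the factor is $1+4.08\,\alpha$ for a photon polarized along the field and $1+3.44\,\alpha$ for a photon polarized across it. Towards threshold the correction grows logarithmically.
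\end{abstract}

\section{Introduction}
A photon crossing a magnetic field $H$ can turn into an electron positron pair. Bhattacharyya \cite{Bhatt} estimated the rate by giving the photon an effective mass, and obtained a power of $H$. The systematic lowest-order theory goes back to Klepikov \cite{Klepikov} and was rederived from the one-loop polarization operator by Tsai and Erber \cite{Tsai}. It gives a rate that is exponentially small in a weak field. Baier and Katkov \cite{BK} found the weak-field exponent and prefactor at all energies above threshold. Satunin \cite{Satunin} obtained the exponent from a complex closed trajectory, following the treatment of the electric field by Monin and Voloshin \cite{Monin}.

These rates neglect the interaction of the pair with the radiation field. Morozov and Narozhny \cite{Morozov} studied the polarization operator at two loops in a crossed field, which describes the high-energy limit. According to the survey by Mironov, Meuren and Fedotov \cite{Mironov}, however, the two- and three-loop diagrams containing vertex corrections remained uncalculated. The one-loop vertex itself is known in a plane wave \cite{DiPiazza}, and a recent account of the available loop results is given in \cite{Lopez}. More is known when there is no incoming photon. Pair creation by a weak electric field is enhanced by the factor $e^{\pi\alpha}$, as found by Affleck, Alvarez and Manton \cite{AAM} and by Lebedev and Ritus \cite{Lebedev}; see \cite{Schubert} for a review.

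In this paper the corresponding factor is found for photon decay. The result is equation (3.12). To our knowledge even its first-order term has not been obtained before. The idea of evaluating a Wilson loop on the tunnelling trajectory is taken from \cite{AAM}, and the separation of hard from soft photons is the usual one of effective field theory \cite{Caswell}. Two further problems must be solved here. The trajectory is complex, so it has to be shown that no diagram has a smaller exponent. It also has two corners, where hard photons contribute at the same order as soft ones. The calculation is an asymptotic expansion in the field strength, made at each order of renormalized perturbation theory.

\section{Decay of photon into electron positron pair: the exponent}
The electron has physical mass $m$ and charge $-e$, with $\alpha=e^2/4\pi$ and $H_c=m^2/e$. The field points along $x_3$. After a boost along the field, the photon moves along $x_1$ with energy $\omega>2m$. (For an angle $\vartheta$ to the field, replace $\omega$ by $\omega\sin\vartheta$ and multiply the rates by $\sin\vartheta$.) The polarizations $\lambda=\parallel$ and $\lambda=\perp$ have the electric vector along $x_3$ and $x_2$ respectively. We write
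$$b=\frac{H}{H_c},\qquad \Omega=\frac{eH}{m},\qquad \gamma=\frac{\omega}{2m}=\coth\eta,\qquad p=\frac1{\sinh\eta},\qquad c=\cosh\eta,\eqno{(2.1)}$$
so that $p^2=\gamma^2-1$ and $pc=\gamma$, and
$$T_0=\frac{2\gamma\eta}{\Omega},\qquad \Phi=2\gamma-2\eta p^2.\eqno{(2.2)}$$
The weak-field limit means $b\to0$ at fixed $\gamma>1$.

Let $\rho_\lambda(\omega')$ be the spectral function of the current $\varepsilon_\lambda\cdot j$ at spatial momentum $(\omega,0,0)$. The decay rate is $\rho_\lambda(\omega)/2\omega$, and the current correlator at Euclidean time separation $T$ is
$$G_\lambda(T)=\int_0^\infty\frac{d\omega'}{2\pi}\,\rho_\lambda(\omega')e^{-\omega'T}.$$
We keep all diagrams for $G_\lambda$ with one electron loop. Their cuts include the pair together with any number of photons.

The Landau thresholds make $\rho_\lambda$ oscillate on the scale $\Omega$, so a weak-field limit exists only for its smooth part. We define that part by removing the exponential trend and averaging over many thresholds:
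$$\begin{aligned}
\tau_\lambda&=\frac1{2\omega}\int\frac{d\omega'}{\sqrt{2\pi}\,\kappa}\,e^{-(\omega'-\omega)^2/2\kappa^2}e^{-(\omega'-\omega)T_0}\rho_\lambda(\omega')\\
&=\frac1{2\omega}\int dt\,e^{-\kappa^2t^2/2}\,e^{\omega(T_0+it)}G_\lambda(T_0+it).
\end{aligned}\eqno{(2.3)}$$
Here $\kappa=\nu\sqrt{eH}$, and $\nu\to0$ after $b\to0$. The correction factor found below does not depend on $\nu$. At one loop, (2.3) selects the saddle point evaluated in \cite{BK}, equation (B.5):
$$\tau_\parallel^{(0)}\simeq\frac{\alpha m^2b}{\omega}\,\frac{c}{\sqrt{2\eta\Phi}}\,e^{-\Phi/b},\qquad
\tau_\perp^{(0)}\simeq\frac{\tau_\parallel^{(0)}}{2c^2}.\eqno{(2.4)}$$

We now show that no diagram has a smaller exponent, and find all the regions in which this exponent is reached. Place the two currents at Euclidean times $\pm T_0/2$ and write every propagator in proper-time form. At fixed proper times the integral over the vertex positions is Gaussian. Its exponential factor is therefore exactly $e^{-S}$, where $S$ is the stationary value of the action. At the stationary point $x_3$ is constant, the time $T$ and $x_2=Y$ are real, and $x_1=-iX$ is imaginary. With a suitable orientation of the loop,
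$$\begin{aligned}
S={}&\oint ds\left[m^2+\frac{\dot T^2-\dot X^2+\dot Y^2}{4}-eHX\dot Y\right]\\
&+\sum_j\frac{(\Delta_jT)^2-(\Delta_jX)^2+(\Delta_jY)^2}{4s_j}+\omega(X_+-X_-).
\end{aligned}\eqno{(2.5)}$$
Here $s_j$ is the proper time of the $j$th photon line, $\Delta_j$ is the difference between its ends, and $X_\pm$ are the values at the currents. The Dirac matrices and spin factors belong to the prefactor. The stationary $T$ is a harmonic function on the graph away from the currents, so $|T|\le T_0/2$ everywhere.

The one-loop saddle is the trajectory of \cite{Satunin}. It consists of two arcs,
$$C:\qquad (T,X,Y)=\frac p\Omega\,\big(c\,\theta,\ \sinh\theta,\ \pm(\cosh\theta-c)\big),\qquad|\theta|\le\eta,\eqno{(2.6)}$$
which meet at two corners. In the metric $dT^2-dX^2+dY^2$ the line element is $|d\theta|/\Omega$ and the total length is $L=4\eta/\Omega$. On both arcs $X=f(T)$, where
$$f(T)=\frac p\Omega\sinh\frac{\Omega T}{\gamma},\qquad w(T)\equiv1-\Omega^2f^2=\gamma^2(1-f'^2).\eqno{(2.7)}$$
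The function $w$ is positive for $|T|<T_0/2$ and vanishes at the ends. In particular $|f'|<1$ in the interior, so any two distinct points of $C$ have a positive squared distance.

Return to an arbitrary diagram. The part of (2.5) quadratic in $X$ is $-E[X]$, where
$$E[X]=\oint ds\,\frac{\dot X^2}{4}+\sum_j\frac{(\Delta_jX)^2}{4s_j}\ge0.$$
Since $X$ is stationary, $S[T,X,Y]=S[T,f(T),Y]+E[X-f(T)]$. Completing two squares with the help of (2.7) gives the identity
$$\begin{aligned}
S-S_0={}&E[X-f(T)]+\sum_j\frac{(\Delta_jT)^2-(\Delta_jf)^2+(\Delta_jY)^2}{4s_j}\\
&+\oint ds\left[\Big(\frac{\dot Y}{2}-eHf\Big)^2+w\Big(\frac{|\dot T|}{2\gamma}-m\Big)^2\right]\\
&+\frac m\gamma\left[\oint w\,|dT|-2\int_{-T_0/2}^{T_0/2}w\,dT\right],
\end{aligned}\eqno{(2.8)}$$
in which
$$S_0=\frac{2\omega}{\Omega}+\frac{2m}{\gamma}\int_{-T_0/2}^{T_0/2}w\,dT=\frac{2\gamma+2\eta(\gamma^2+1)}{b}=\omega T_0+\frac\Phi b.$$
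Every term on the right of (2.8) is non-negative. For the photon term this follows from $|f'|\le1$. For the last term it follows because the loop passes through both currents. Hence
$$S-\omega T_0\ \ge\ \Phi/b\eqno{(2.9)}$$
for every diagram and all values of its proper times.

In units of $1/\Omega$ for lengths and $1/eH$ for proper times, $bS$ is independent of $b$. The weak-field limit is thus governed by the configurations in which all terms of $b(S-S_0)$ tend to zero. In such a configuration the loop crosses the time interval once in each direction. It has $X=f(T)$ up to a constant, $\dot Y=2eHf$, and $|\dot T|=2m\gamma$ wherever $w>0$. A finite stretch at $T=\pm T_0/2$ would have constant $X$ and $\dot Y=\pm2m$. This is excluded by the equation $\ddot X=2eH\dot Y$, which holds along every electron propagator. The loop therefore coincides with $C$, up to a translation.

The photon term of (2.8) then leaves two possibilities for each photon line. Either its ends merge on $C$, or $eHs_j\to\infty$. There is no other region.

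The imaginary part of the time in (2.3) does not affect this conclusion. The action is the sum of a non-negative term independent of the time separation and a positive multiple of the square of that separation. Therefore ${\rm Re}\,S(T_0+it)\ge(1-t^2/T_0^2)S(T_0)$, and the Gaussian in (2.3) restricts $t^2/T_0^2$ to be of order $b$.

\section{Decay of photon into electron positron pair: the radiative correction}
To separate the two regions, split the Feynman-gauge photon propagator at the proper time $s_j=1/\Lambda^2$:
$$\frac1{4\pi^2x^2}=\frac{e^{-\Lambda^2x^2/4}}{4\pi^2x^2}+\frac{g(x^2)}{4\pi^2},\qquad g(z)=\frac{1-e^{-\Lambda^2z/4}}{z},\qquad\Lambda=\frac NL.\eqno{(3.1)}$$
We call the first part hard and the second soft. The limit $b\to0$ is taken first and $N\to\infty$ afterwards. The sum of diagrams is identically $G=\langle G_h[A+A_s]\rangle$. Here $G_h$ contains only hard lines, $A$ is the potential of the magnetic field, and the average is over a Gaussian field $A_s$ whose covariance is the soft propagator. This covariance is an entire function, so $A_s$ can be evaluated on the complex curve $C$.

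\medskip
{\it Hard photons.} By Section 2 and (3.1), hard lines join points of $C$ within a distance of order $L/N$. They form self-energy insertions on the arcs and vertex insertions at the corners. The hard propagator has no pole at zero momentum, so these insertions can be expanded about the mass shell in covariant derivatives and field strengths. Terms proportional to the equation of motion are removed by a redefinition of the electron field. Through first order in the field strength, what remains is fixed by the pole mass $m_\Lambda$ of the hard theory and by its on-shell form factors $F_1,F_2$.

The decaying photon carries a momentum $k$ of order $m$. At a corner of $C$, however, the electron and positron have the complex on-shell momenta $m(\gamma,\gamma,\pm i,0)$, whose sum is $k$ with $k^2=0$. Its vertex therefore involves the same two numbers as the coupling to the constant field:
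$$F_1(0)=1,\qquad F_2(0)=a=\frac{\alpha}{2\pi}+O(\alpha^2).\eqno{(3.2)}$$
The first equation is the Ward identity. In the second, $a$ is the anomalous magnetic moment from diagrams without closed electron loops. Its dependence on $\Lambda$ disappears because $\Lambda/m\to0$. Thus $G_h$ reduces to the one-loop correlator for the Dirac--Pauli Hamiltonian
$$h=\boldsymbol\alpha\cdot\boldsymbol\pi-eA^0+\beta m_\Lambda+\frac{ae}{2m}\,\beta\,(\boldsymbol\Sigma\cdot{\bf B}-i\boldsymbol\alpha\cdot{\bf E}),\eqno{(3.3)}$$
where $\boldsymbol\pi$ is the kinetic momentum and the fields include that of the decaying photon.

The omitted terms are estimated by power counting, up to logarithms. Let $F_*$ be the field in the rest frame of the particle, so that $eF_*/m\sim\gamma\Omega\sim1/L$.
\begin{itemize}
\item A term of order $n\ge2$ in the field shifts the mass by at most $O\big((eF_*/m)^n\Lambda^{1-n}\big)$. Over the length $L$ it contributes $O(N^{1-n})$.
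\item Each additional field at a corner costs $eF_*/m\Lambda=O(1/N)$.
\item The soft field strength is $O(\Lambda^2)$. Its Pauli coupling and its derivative couplings contribute at most $O(\Lambda^2L/m)=O(N^2b)$.
\item Within the window (2.3), $k^2/m^2=O(\sqrt b)$. The form factors differ from (3.2) by this order.
\end{itemize}
All of these vanish in the stated limit.

\medskip
{\it Soft photons.} The soft field is smaller than $H$ by a factor of order $N^2b$, while the action is of order $1/b$. Only the first-order change of the stationary action survives. It is $ie\oint_CA_s\cdot dx$, evaluated on the unperturbed curve. In the same way, the difference between $m_\Lambda$ and $m$ changes the action by $(m_\Lambda-m)L$. This difference is found by applying the same separation to a straight line at $H=0$:
$$m-m_\Lambda=\frac{\alpha}{2\pi}\int_{-\infty}^{\infty}g(l^2)\,dl+O\Big(\frac{\Lambda^2}m\Big)=\frac{\alpha\Lambda}{2\sqrt\pi}+O\Big(\frac{\Lambda^2}m\Big).\eqno{(3.4)}$$
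The Gaussian average therefore multiplies the correlator by
$$\exp\left[-\frac{\alpha}{2\pi}\left(\oint\!\!\oint dl\,dl'\;n\cdot n'\,g(R^2)-\sqrt\pi\,\Lambda L\right)\right].\eqno{(3.5)}$$
Here $n,n'$ are the unit tangents at two points of $C$, and $R^2>0$ is their squared distance.

Let $d\le L/2$ be the distance between the same points measured along $C$. Then $\oint\!\oint g(d^2)\,dl\,dl'=\sqrt\pi\Lambda L-4+o(1)$ as $N\to\infty$. At the upper corner the two tangents are $(\gamma,\gamma,1)$ and $(-\gamma,-\gamma,1)$. Their product is $1$, and the same holds at the lower corner. Across a corner we thus have $n\cdot n'=1+O(d)$ and $R^2=d^2[1+O(d)]$, while on one arc both errors are $O(d^2)$.

Since $|g(z)|\le1/z$ and $|g'(z)|\le1/z^2$, the difference $n\cdot n'g(R^2)-g(d^2)$ is bounded on one arc and is $O(1/d)$ across a corner, uniformly in $N$. This is integrable, so the corners produce no logarithm. By dominated convergence (3.5) tends to $e^{\alpha F}$, with
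$$F=\frac1{2\pi}\left[4+\oint\!\!\oint dl\,dl'\left(\frac1{d^2}-\frac{n\cdot n'}{R^2}\right)\right].$$

To make this explicit, put $\sigma=(\theta+\theta')/2$ and $\delta=(\theta-\theta')/2$. For two points on the same arc, (2.6) gives
$$\Omega^2R^2=4p^2(c^2\delta^2-\sinh^2\delta),\qquad n\cdot n'=p^2(c^2-\cosh2\delta),\qquad\Omega d=2|\delta|.$$
For points on opposite arcs it gives
$$\Omega^2R^2=4p^2P,\qquad n\cdot n'=p^2(\cosh2\sigma-c^2),\qquad\Omega d=2(\eta-|\sigma|),$$
where $P=c^2(1+\delta^2)-2c\cosh\sigma\cosh\delta+\cosh^2\sigma$. Each case occurs twice, $d\theta\,d\theta'=2\,d\sigma\,d\delta$, and the four quadrants contribute equally. Hence
$$F(\eta)=\frac2\pi\left[1+\int_0^\eta d\sigma\int_0^{\eta-\sigma}d\delta\,(U+V)\right],\eqno{(3.6)}$$
$$U=\frac{\delta^2\cosh2\delta-\sinh^2\delta}{\delta^2(c^2\delta^2-\sinh^2\delta)},\qquad V=\frac1{(\eta-\sigma)^2}+\frac{c^2-\cosh2\sigma}{P}.\eqno{(3.7)}$$

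\medskip
{\it The anomalous moment.} It remains to find the effect of $a$ in (3.3). The momentum of each particle along the field is $O(m\sqrt b)$ and can be set to zero in this factor. In the magnetic field we then have
$$h=h_0+\tfrac12a\Omega\,\zeta,\qquad h_0=\alpha_1\pi_1+\alpha_2\pi_2+\beta m,\qquad\zeta=\beta\Sigma_3.\eqno{(3.8)}$$
The operator $\zeta$ commutes with $h_0$ and $\alpha_2$, and anticommutes with $\alpha_3$. The eigenfunctions are unchanged and the levels move by $\pm a\Omega/2$, as is well known \cite{OConnell}.

Pair creation is a transition from a negative-energy state with eigenvalue $\zeta'$ to a positive-energy state with eigenvalue $\zeta$. Inserting the wave $\boldsymbol\varepsilon\,e^{i\omega(x_1-x_0)}$ in (3.3) gives the transition operators
$$\begin{aligned}
J_\perp&=e\,e^{i\omega x_1}\Big[\alpha_2+\frac{ia\omega}{2m}\,\zeta(1-\alpha_1)\Big],\\
J_\parallel&=e\,e^{i\omega x_1}\Big[\alpha_3+\frac{a\omega}{2m}(\beta\alpha_3-i\beta\Sigma_2)\Big].
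\end{aligned}\eqno{(3.9)}$$
We use the identities
$$[h_0,e^{i\omega x_1}]=\omega\alpha_1e^{i\omega x_1},\qquad[h_0,\beta\alpha_3e^{i\omega x_1}]=(2m\alpha_3+i\omega\beta\Sigma_2)e^{i\omega x_1}.\eqno{(3.10)}$$
Between the relevant states, a commutator with $h_0$ is multiplication by $\omega[1+O(\sqrt b)]$. The first identity then removes the Pauli term of $J_\perp$. This operator conserves $\zeta$, so the level shifts cancel as well. The $\perp$ rate is therefore independent of $a$.

The second identity turns $J_\parallel$ into $(1+a)e\,\alpha_3e^{i\omega x_1}$. Now $\zeta'=-\zeta$, and the transition energy is shifted by $\zeta a\Omega$. The two values of $\zeta$ thus enter $G_\parallel$ with the factors $(1+a)^2e^{-\zeta a\Omega T_0}$, and we need their weights at $a=0$.

In the sector $\zeta$ a spinor has two non-zero components, with $\Sigma_3=\zeta$ and $\Sigma_3=-\zeta$. At $\theta=0$ the kinetic momenta of the final and initial states are $\pm mp$ along $x_1$. Their spinors are $(\sqrt{\gamma+1},\sqrt{\gamma-1})$ and $(\sqrt{\gamma-1},\sqrt{\gamma+1})$. For $a=0$ the spin turns together with the momentum. By the Lorentz force equation, at the corner $\theta=-\eta$ the two momenta have turned through $i\eta$ and $-i\eta$, so that both have $\pi_2=im$. The final row spinor and the initial column spinor are thereby each multiplied by $e^{-\eta\Sigma_3/2}$.

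Up to a phase, both $\alpha_2$ and $\alpha_3$ act on these two-component spinors as the antisymmetric product. Apart from a common orbital factor, the matrix element is therefore
$$M_{\zeta\zeta'}=(\gamma+1)e^{(\zeta'-\zeta)\eta/2}-(\gamma-1)e^{(\zeta-\zeta')\eta/2}.$$
With $e^{\pm\eta}=(\gamma\pm1)/p$ this gives
$$M_{++}=M_{--}=2,\qquad M_{-+}=4c,\qquad M_{+-}=0.\eqno{(3.11)}$$
As a check, $(M_{++}^2+M_{--}^2)/M_{-+}^2=1/2c^2$, in agreement with (2.4). The suppression of one spin state is also seen in the lowest-order rates of \cite{Novak}. Only $\zeta=-1$ contributes to the $\parallel$ rate, which acquires the factor $(1+a)^2e^{a\Omega T_0}$.

\medskip
None of these factors depends on $t$ in the limit, so they can be taken out of the integral (2.3). The decay rates, to every order in $\alpha$ for diagrams with one electron loop, are given by
$$\boxed{\ \lim_{b\to0}\frac{\tau_\perp}{\tau_\perp^{(0)}}=e^{\alpha F(\eta)},\qquad
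\lim_{b\to0}\frac{\tau_\parallel}{\tau_\parallel^{(0)}}=(1+a)^2\,e^{2a\eta\coth\eta}\,e^{\alpha F(\eta)}\ }\eqno{(3.12)}$$
with $\tau^{(0)}_\lambda$ from (2.4) and $F$ from (3.6). To first order the ratios are $1+\alpha C_\lambda$, where
$$C_\perp=F(\eta),\qquad C_\parallel=F(\eta)+\frac{1+\eta\coth\eta}{\pi}.\eqno{(3.13)}$$

At this order a second electron loop has only two effects besides charge renormalization. It changes the refractive index of the incoming photon by $O(\alpha b^2)$ \cite{Adler}, and as a tadpole it changes the effective field by a relative amount $O(\alpha b^2)$ \cite{Gies}. Each alters the exponent by $O(\alpha b)$, which vanishes in the limit. Hence (3.13) is the complete first radiative correction in QED.

\section{Decay of photon far above and near the threshold}
We first show that the correction is positive at every energy. We have $U\ge0$, because $\sinh\delta\le\delta\cosh\delta$ and $\cosh\delta\le c$. Next,
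$$\partial_\delta P=2c\,(c\,\delta-\cosh\sigma\sinh\delta)\ge0,$$
because $\cosh\sigma\cosh\delta\le\cosh(\sigma+\delta)\le c$. It follows that
$$P\ge(c-\cosh\sigma)^2\ge(\eta-\sigma)^2\sinh^2\sigma\ge(\eta-\sigma)^2(\cosh2\sigma-c^2).\eqno{(4.1)}$$
So $V\ge0$ as well, and $F>2/\pi$.

For $\omega\gg2m$ we have $\eta\to0$. After rescaling $\sigma$ and $\delta$ by $\eta$, the integration region becomes the unit triangle, and
$$\eta^2U\to U_0=\frac5{3-\delta^2},\qquad\eta^2V\to V_0=\frac1{(1-\sigma)^2}+\frac{4(1-2\sigma^2)}{(1+\delta^2-\sigma^2)^2-\frac43\delta^4}.$$
With $\ell=\ln(2+\sqrt3)$, the first integral is
$$\iint U_0=\frac{5\ell}{2\sqrt3}-\frac52\ln\frac32.\eqno{(4.2)}$$
In the second, restrict $\sigma<1-\epsilon$, so that the first term of $V_0$ gives $\ln(1/\epsilon)$. In the other term put $\sigma=\cos\psi$ and $\delta=y\sin\psi$. It becomes
$$4\int d\psi\,\Big(2-\frac1{\sin^2\psi}\Big)\int_0^{\tan(\psi/2)}\frac{dy}{Q(y^2)},\qquad Q(z)=1+2z-\frac{z^2}3.$$
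Integrating over $\psi$ first gives, up to terms that vanish with $\epsilon$,
$$-2+4K-\int_{\epsilon/2}^1\frac{(1-z)\,dz}{zQ(z)},\qquad K=\int_0^1\frac{\pi-4\arctan y}{1+2y^2-y^4/3}\,dy.\eqno{(4.3)}$$
The term $-2$ comes from $y<\sqrt{\epsilon/2}$. Since $(1-z)/(zQ)=1/z-Q'/(2Q)-2/Q$, the integral over $z$ equals $\ln(2/\epsilon)-\frac12\ln\frac83-\frac{\sqrt3}2\ell$. The cutoff cancels, and
$$F(0)=\frac2\pi\left[4K+\frac4{\sqrt3}\ln(2+\sqrt3)-3\ln\frac32-1\right].\eqno{(4.4)}$$
Simpson's rule with step $1/8$, applied by hand, gives $K\approx1.144$ and $F(0)\approx3.44$. At high energy (3.12) thus reads
$$\begin{aligned}
\tau_\perp&\simeq\sqrt{\frac32}\,\frac{\alpha m^2\chi}{8\omega}\exp\Big[-\frac\Phi b+\alpha F(0)\Big],\\
\frac{\tau_\parallel}{\tau_\perp}&\simeq2(1+a)^2e^{2a}=2\Big(1+\frac{2\alpha}\pi+\dots\Big),
\end{aligned}\eqno{(4.5)}$$
where $\chi=\omega b/m$ and $\Phi/b=(8/3\chi)[1+O(\gamma^{-2})]$. The small parameter of Section 3, the ratio $1/mL$ of the Compton wavelength to the length of $C$, is here $\chi/8$.

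Near threshold $\eta\to\infty$. For $\eta\ge2$ we have $c^2\delta^2-\sinh^2\delta\ge\frac34c^2\delta^2$, and the numerator of $U$ is at most $2\delta^2\sinh^2\delta$. Hence $U\le8\cosh^2\delta/(3c^2)$, whose integral stays bounded. In $V$ put $x=\eta-\sigma$. The region $x\le3$ has a finite limit. For $x\ge3$,
$$\frac{c^2-\cosh2\sigma}{c^2}=1+O(e^{-2x}),\qquad\frac P{c^2}=1+\delta^2+O(e^{\delta-x}),$$
and $P/c^2\ge\max(\frac12,\delta^2-1)$. Therefore
$$\int_0^xV\,d\delta=\frac1x+\arctan x+O(x^{-4})=\frac\pi2+O(x^{-3}).$$
Integration over $x$ up to $\eta$ gives
$$F=\eta+O(1)=\frac12\ln\frac{\omega+2m}{\omega-2m}+O(1).\eqno{(4.6)}$$
The two limits are collected in Table 1.

\section{Discussion}
Two independent checks of the function $F$ are available. The first is at threshold. There the two particles emerge at rest at the separation $2/\Omega$, by (2.6). Their Coulomb attraction lowers the energy by $\alpha\Omega/2$. Over the time $T_0\simeq2\eta/\Omega$ this multiplies the correlator by $e^{\alpha\eta}$, as in (4.6).

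The second check also tests the constant term and the mass renormalization. At $\eta=i\pi/2$ we have $c=0$, and the curve $C$ becomes, up to scale, the circle that describes pair creation by an electric field. With $\sigma$ and $\delta$ imaginary, (3.6) reduces to
$$F=\frac2\pi\left[1+\frac\pi2\int_0^{\pi/2}\Big(2+\frac1{x^2}-\frac1{\sin^2x}\Big)dx\right]=\pi.$$
This is the factor $e^{\pi\alpha}$ of \cite{AAM}, whose first-order term is known from a direct two-loop calculation \cite{Lebedev}.

The bound (2.9) shows that photon exchange cannot turn the exponential into a power of the field at any order. The power law of \cite{Bhatt} is therefore not recovered from these diagrams. For example, at $H=10^5$ G and $\omega=10$ MeV the exponent is $\Phi/b\approx6\times10^7$, whereas a rate of $3.48\times10^{-7}\,{\rm s}^{-1}$ is tabulated there. The neutrino channel of that paper is not treated here. In a weak field without plasma both refractive indices exceed one below the pair threshold \cite{Adler}, so the photon momentum is spacelike and that channel is closed.

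The bound (2.9) is exact. Equation (3.12) is the leading weak-field term at each order in $\alpha$, with remainders estimated by power counting, and no claim is made about convergence of the series in $\alpha$. It concerns the rate averaged over Landau thresholds. It does not cover the first few levels, where $\gamma-1$ is of order $b$, or values of $\chi$ of order one and above. Within its range, the interaction of the pair raises the high-energy rate by between $2.5$ and $3.0$ per cent, and the change in the ratio of the two polarizations is fixed by the anomalous magnetic moment alone.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}\hline
Polarization & $C_\lambda$ for $\omega\gg2m$ & $\tau_\lambda/\tau_\lambda^{(0)}$ for $\omega\gg2m$ & $C_\lambda$ for $\omega\to2m$\\\hline
$\perp$ & $F(0)\approx3.44$ & $1.025$ & $\eta+O(1)$\\
$\parallel$ & $F(0)+2/\pi\approx4.08$ & $1.030$ & $(1+1/\pi)\,\eta+O(1)$\\\hline
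\end{tabular}
\caption{Radiative correction to the rate of pair creation by a photon in the weak-field limit, with $\alpha=1/137$.}
\end{table}
\end{document}
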